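\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prp}[subsubsection]{Proposition}
\newtheorem{crl}[subsubsection]{Corollary}
\newtheorem{THM}[subsection]{Theorem}
{\theoremstyle{definition}
\newtheorem{dfn}[subsubsection]{Definition}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Span}{\operatorname{Span}}
\newcommand{\ip}[2]{\langle #1|#2\rangle}

\begin{document}

\title[]{Lagrangian equivalence relations generated by reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The center of the enveloping algebra of a basic classical Lie superalgebra is the ring of invariants of a Lagrangian equivalence relation. This relation is generated by reflections, some of them in isotropic vectors. We classify all such relations with finitely many components whose isotropic roots form one orbit spanning at least five dimensions. Besides the classical series there are a series related to $\mathfrak q(k)$ and four exceptional relations, whose reductions are the Coxeter groups $H_3$ and $H_4$. With no assumption on orbits, every connected system of roots containing $A_9$ embeds, modulo its radical, in the queer series.
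\end{abstract}
\maketitle

\section{Introduction}

\subsection{}
Let $\mathfrak g$ be a basic classical Lie superalgebra with a Cartan subalgebra $\mathfrak h$. The center of $U\mathfrak g$ consists of the polynomials on $\mathfrak h^*$ that are constant on the classes of an equivalence relation. This relation is generated by the Weyl group and by the shifts $x\sim x+t\alpha$, where $\alpha$ is an isotropic root orthogonal to $x$. Gorelik, Hinich and Serganova~\cite{GHS} noticed that it is a finite union of Lagrangian subspaces of $\mathfrak h^*\times\mathfrak h^*$. They proposed such \emph{Lagrangian equivalence relations} as a generalization of finite orthogonal groups, and used them to reprove Musson's description of the maximal ideals of the center. Their examples come from generalized root systems. What other relations are there?

For finite groups this question has a good answer, Coxeter's list, once the group is generated by reflections. The same restriction makes sense here. Up to a scalar, each nonzero vector, isotropic or not, corresponds to one Lagrangian subspace meeting the diagonal in a hyperplane, and we call this subspace a reflection. The relations of Lie superalgebras are generated by reflections.

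\subsection{}
Theorem~\ref{thm:main} is the analog of Coxeter's classification. Let a relation with finitely many components be generated by reflections. Suppose that its isotropic roots form one orbit of the Weyl group (this is $1$-regularity in the sense of~\cite{GHS}) and span at least five dimensions. Then, up to a direct factor which is a finite reflection group, the relation is one of the following.
\begin{itemize}
\item[I.] The relation of $\mathfrak{gl}(m|n)$ or $\mathfrak{osp}(m|2n)$, or one of their explicit variants.
\item[II.] A relation on $\C^k$ with the isotropic roots $e_a\pm ie_b$. For the largest Weyl group, its invariants are the center of $U\mathfrak q(k)$ written in the squares of the coordinates.
\item[III.] One of four exceptional relations, two in dimension $5$ and two in dimension $6$. Their Weyl groups are $A_3\times A_1$ and $A_4\times A_1$, and their reductions are $H_3$ and $H_4$.
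\end{itemize}
The relations II and III do not come from generalized root systems. The bound $5$ is sharp.

Theorem~\ref{thm:thick} drops the assumption on orbits. It says that any connected system of roots containing $A_9$ has the scalar products of a subsystem of II. So in large rank the queer series contains everything.

\subsection{}
The closest earlier result is Serganova's classification of generalized root systems~\cite{S}; see~\cite{GS} for infinite ones. Its axioms include integrality and a rule producing a root from two nonorthogonal isotropic roots. We assume neither: our only axiom is that the number of components is finite. The composition and the reduction of Lagrangian relations are taken from~\cite{GHS}; for the former see also~\cite{N}. Theorem~\ref{thm:thick} is similar in spirit to the theorem of Cameron, Goethals, Seidel and Shult on line graphs~\cite{CGSS}.

\subsection{}
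The proofs use one mechanism. Two roots that are not both orthogonal to an isotropic root $\alpha$ produce a reflection of $\alpha^\perp/\C\alpha$. The anisotropic reflections so obtained generate a finite group, and this restricts their angles.

A small case shows what happens. Take $V$ of dimension $4$ with a real form of signature $(3,1)$, so that real isotropic lines are points of a sphere. Choose finitely many of them and send one to infinity. The chosen lines generate a relation with finitely many components exactly when the segments joining the remaining points form rational angles with each other. Configurations of this kind are plentiful in the plane and rare in space; compare~\cite{PR,KKPR}.

We give infinite families in dimensions $3$ and $4$, but not a full list in dimension $4$. Relations that are not generated by reflections are not classified here, although both theorems apply to their roots.

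\section{Roots of a Lagrangian relation}

\subsection{Reflections}
Let $V$ be a finite-dimensional complex space with a nondegenerate symmetric form. We call $|v|^2=\ip vv$ the norm of $v$. A \emph{linear Lagrangian relation} is a subspace $L\subset V\times V$ of dimension $\dim V$ on which $|v|^2=|v'|^2$. These relations form a monoid under composition~\cite{GHS}; in $LL'$ the relation $L'$ is applied first. A \emph{Lagrangian equivalence relation} is an equivalence relation which is a union of them. Throughout, $R$ is one with finitely many components.

\begin{dfn}
The \emph{reflection} in a nonzero vector $\beta$ is
$$L_\beta=\{(v,v+t\beta)\mid t\in\C,\ \ip{2v+t\beta}{\beta}=0\}.$$
We call $\beta$ a \emph{root} of $R$ if $L_\beta\subset R$. Proportional roots are identified.
\end{dfn}

If $|\beta|^2\ne0$, then $L_\beta$ is the graph of the usual reflection $s_\beta$. If $|\beta|^2=0$, it is the idempotent $E_\beta=\{(v,v+t\beta)\mid v\perp\beta\}$. The reflections in anisotropic roots generate a finite group, which permutes all roots. A set of roots is \emph{connected} if its nonorthogonality graph is connected.

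\subsection{Reduction}
Fix an isotropic root $\alpha$ and put $V'=\alpha^\perp/\C\alpha$. The restriction of $R$ to $\alpha^\perp$ induces a Lagrangian equivalence relation $R'$ on $V'$ with finitely many components~\cite{GHS}. Let $\Phi'$ be the set of its anisotropic roots. A root of $R$ is \emph{active} if it is not orthogonal to $\alpha$. The inactive roots other than $\alpha$ give roots of $R'$.

\begin{lem}\label{lem:red}
Let $\beta,\beta'$ be roots, at least one of them active, and let $u=\ip\alpha\beta\beta'-\ip\alpha{\beta'}\beta$. Then $E_\alpha L_\beta L_{\beta'}E_\alpha$ induces on $V'$ the reflection in $u$, or the identity if $u\in\C\alpha$. In the first case $u$ is a root of $R'$.
\end{lem}
\begin{proof}
Inverting the relation if necessary, assume that $\beta'$ is active. The composition is Lagrangian and lies in $\alpha^\perp\times\alpha^\perp$. So it suffices to show that it contains $(v,v+tu)$ whenever $v\perp\alpha$ and $\ip{2v+tu}u=0$.

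Write $tu=\lambda\beta'+\mu\beta$ with $\mu=-t\ip\alpha{\beta'}$. Adding a multiple of $\alpha$ to $v$, we arrange that $\ip{2v+\lambda\beta'}{\beta'}=0$. Put $v'=v+\lambda\beta'$. Then $(v,v')\in L_{\beta'}$ and $|v'|^2=|v|^2=|v'+\mu\beta|^2$. If $t\neq0$, this gives $(v',v'+\mu\beta)\in L_\beta$. If $t=0$, then $v$ is orthogonal to $u$ and $\beta'$, hence to $\beta$, and the same conclusion holds.
\end{proof}

\subsubsection{Points}
The \emph{point} of an active root $\beta$ is $y_\beta=\beta/\ip\alpha\beta$. By Lemma~\ref{lem:red}, \emph{the difference of two points is a root of $R'$ unless it vanishes in $V'$}. If $w$ is a product of anisotropic reflections and $w\alpha$ is active, we represent its point, modulo $\alpha$, by $(\alpha-w\alpha)/\ip\alpha{\alpha-w\alpha}$. This vector has nonzero norm, and it equals $y_\gamma$ for $w=s_\gamma$.

\subsubsection{Angles}
A finite subgroup of $O(V')$ preserves a real form on which the scalar product is positive definite. So $\Phi'$ is the set of root lines of a finite Coxeter group. Put $c(u,u')=\ip u{u'}^2/(|u|^2|u'|^2)$. We use the following standard facts~\cite{H}.
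\begin{itemize}
\item[(C1)] Subspaces spanned by elements of $\Phi'$, and their intersections, are nondegenerate. For $u,u'\in\Phi'$ one has $c(u,u')=\cos^2\pi r$ with $r\in\Q$. In particular, $4c(u,u')$ is a real algebraic integer, and $c(u,u')=1$ only for proportional roots.
\item[(C2)] For distinct roots in an irreducible component of rank $\ge3$ one has $c\in\{0,\frac14,\frac12,\frac{3\pm\sqrt5}8\}$. The last two values occur only in $H_3$ and $H_4$.
\item[(C3)] If a plane contains at least six roots, they form an irreducible component. All other roots are then orthogonal to this plane.
\end{itemize}

\subsection{The list}\label{ss:list}
By a \emph{classical group} on $\C^k$ we mean the group of permutations, of signed permutations, or of signed permutations with an even number of signs. These are the types $A_{k-1}$, $B_k$, $D_k$. Consider the following pairs $(W,\alpha)$.
\begin{itemize}
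\item[I.] $W$ is a product of two classical groups acting on $\C^k\oplus\C^l$, and $\alpha=\varepsilon_1-\delta_1$. Here $\varepsilon_a,\delta_b$ form an orthogonal basis with $|\varepsilon_a|^2=1$, $|\delta_b|^2=-1$. If both groups have type $A$ and $k=l$, we also allow the quotient of $\Span(W\alpha)$ by $\sum\varepsilon_a-\sum\delta_b$.
\item[II.] $W$ is a classical group on $\C^k$ with an orthonormal basis $e_a$, and $\alpha=e_1+ie_2$.
\item[III.] $W=S_k\times\langle s_\gamma\rangle$ with $k\in\{4,5\}$ acts on the orthogonal sum $V_1\oplus\C\gamma\oplus\C\alpha_0$, where $V_1\subset\C^k$ is the sum-zero hyperplane. Here $\alpha=\bar e_1+\gamma+\alpha_0$, where $\bar e_1$ is the projection of $e_1$ to $V_1$, and
$$|\gamma|^2=\cos\tfrac{2\pi}5\quad\text{or}\quad|\gamma|^2=\cos\tfrac{4\pi}5.$$
The norm of $\alpha_0$ is determined by $|\alpha|^2=0$.
\end{itemize}

\begin{THM}\label{thm:main}
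Let $\alpha$ be an isotropic root of $R$. Let $W$ be generated by the reflections in some anisotropic roots, and assume that no irreducible factor of $W$ fixes $\alpha$. If $\dim\Span(W\alpha)\ge5$, then, after rescaling $\alpha$, the triple $(\Span(W\alpha),W,\alpha)$ is isomorphic to one from the list~\ref{ss:list}.

Conversely, for each pair in the list, $W$ and $E_\alpha$ generate a Lagrangian equivalence relation with finitely many components.
\end{THM}

The triple determines the relation generated by $W$ and $E_\alpha$ up to a trivial factor. Indeed, any two minimal nondegenerate spaces containing $\Span(W\alpha)$ are isometric.

\begin{crl}
Let $R$ be generated by reflections. Suppose its isotropic roots form one orbit of its Weyl group and span at least five dimensions. Then $R$ is the product of a finite reflection group and a relation from the list.
\end{crl}
\begin{proof}
The Weyl group is generated by the anisotropic reflections. Its factors fixing $\alpha$ split off.
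\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
The converse is proved in Section~\ref{sec:ex}. Here we deduce the direct statement from four propositions, which are proved in Section~\ref{sec:small}.

Let $\Phi$ be the set of roots of $W$. For a subspace $U$ spanned by elements of $\Phi$, let $\alpha_U$ be the orthogonal projection of $\alpha$. Let $W_j$ be the irreducible factors of $W$, acting on $V_j$. Write $\alpha=\alpha_0+\sum\alpha_j$, with $\alpha_j\in V_j$ and $\alpha_0$ fixed by $W$. The active roots of $W_j$ span a nonzero $W_j$-stable subspace, so they span $V_j$. We have $\Span(W\alpha)=\C\alpha_0\oplus\bigoplus V_j$ and $|\alpha_0|^2=-\sum|\alpha_j|^2$. So the triple is determined by the pairs $(W_j,\alpha_j)$ and by whether $\alpha_0=0$.

Call a reflection subgroup \emph{standard of scale $\lambda^2$} if it is classical in some orthonormal coordinates and the projection of $\alpha$ to the span of its roots is that of $\lambda e_1\neq0$. The points of its roots $e_1\pm e_a$ then have norm $2/\lambda^2$. Call it \emph{queer} if the same holds with $\lambda(e_1+ie_2)$ in place of $\lambda e_1$.

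\begin{prp}\label{prp:four}
If four mutually orthogonal roots of $\Phi$ are active, then $\alpha$ lies in their span.
\end{prp}

\begin{prp}\label{prp:irr}
Suppose $W_1$ has rank $\ge5$, or has rank $4$ and $\alpha\notin V_1$. Then $W_1$ is standard or queer. If it is queer of type $B$ or $D$, then $\alpha=\alpha_1$.
\end{prp}

\begin{prp}\label{prp:extra}
Suppose $W$ is reducible, $\dim\Span(W\alpha)\ge5$, and $W_1$ has rank $\ge3$. Then $W_1$ is standard; normalize its scale to be $1$. If $W=W_1\times A_1$ and $n$ is the norm of the point of the last factor, then one of the following holds:
\begin{itemize}
\item[1.] $n=-2$.
\item[2.] $n=-1$, and $\alpha_0=0$ if $W_1$ has type $B$ or $D$.
\item[3.] $n=1\pm\sqrt5$, and $W_1$ is standard of type $A_3$ or $A_4$.
\end{itemize}
\end{prp}

\begin{prp}\label{prp:planes}
Let $U,U'$ be orthogonal planes, each spanned by active roots of $\Phi$, with $\alpha\notin U\oplus U'$. Then the roots in $U$ and the roots in $U'$ form standard systems of opposite scales. One has type $A_2$, and the other has type $A_2$, $B_2$ or $D_2$.
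\end{prp}

\subsubsection{}
If $W$ is irreducible, Proposition~\ref{prp:irr} applies. It gives II, or I with $l=1$. If $W=W_1\times A_1$ with $W_1$ irreducible, Proposition~\ref{prp:extra} gives I with second factor $A_1$ or $B_1$, or III. In all these cases either $|\alpha_0|^2\ne0$ or the proposition says that $\alpha_0=0$.

Consider the remaining cases. If all factors had rank one, Proposition~\ref{prp:four} would give $\dim\Span(W\alpha)\le4$. So let $W_1$ have rank $\geq2$. It has an active root not proportional to $\alpha_1$, so by Proposition~\ref{prp:four} there are at most three factors.

For a factor of rank $2$ put $U_j=V_j$. A factor of larger rank is standard; put $U_j=\Span(e_1-e_2,e_1-e_3)$, and note that $\alpha_j\notin U_j$.

Suppose there are three factors and $W_2$ also has rank $\ge2$. Proposition~\ref{prp:planes} for $U_1,U_2$ gives points $A\in U_1$, $B\in U_2$ of roots, not proportional to $\alpha_1,\alpha_2$, with $|A|^2=-|B|^2$. Let $C$ be the point of a root of $W_3$. The same proposition for $U_1$ and $\Span(B,C)$ gives $|C|^2=|B|^2$. Symmetrically $|C|^2=|A|^2$, a contradiction.

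Hence $W=W_1\times W_2$, where $W_2$ is irreducible of rank $\geq 2$, or is $A_1\times A_1$ and $U_2$ is its plane. We have $\alpha\notin U_1\oplus U_2$, either because one factor has rank $\geq3$ or because $\dim\Span(W\alpha)\ge5$. By Proposition~\ref{prp:planes} both factors are standard, of scales $1$ and $-1$.

Now $|\alpha_0|^2\neq0$ except in two cases. If both factors have type $B$ or $D$, then $\alpha_0=0$ by Proposition~\ref{prp:four}. If both have type $A_{k-1}$, then I allows both $\alpha_0=0$ and $\alpha_0\ne0$.\qed

\section{Small configurations}\label{sec:small}

We often use the following remark: if $\alpha\notin U$, then $U\cap\alpha^\perp$ embeds in $V'$.

\subsection{Proof of Proposition~\ref{prp:four}}
In this subsection $\alpha_1,\dots,\alpha_4$ are the projections of $\alpha$ to the four roots, and $\alpha_0$ is the remainder. Suppose $\alpha_0\ne0$. Put $q_j=|\alpha_j|^2$, and let $\alpha_I,q_I$ denote sums over $I$. Let $I,J\subset\{1,\dots,4\}$ be disjoint and nonempty. Lemma~\ref{lem:red} for the roots $\alpha-2\alpha_I$ and $\alpha-2\alpha_J$ shows that
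$$u_{I,J}=q_J\alpha_I-q_I\alpha_J,\qquad |u_{I,J}|^2=q_Iq_J(q_I+q_J),$$
is a root of $R'$ unless $q_I=q_J=0$.

Let $q_0=0$. We may assume $q_1+q_2\neq0$. Then $u_{1,2}$ and $u_{1,34}$ are anisotropic. Their sum is $-q_1(\alpha-\alpha_0)$, which is nonzero in $V'$ and orthogonal to both. This contradicts (C1).

Let $q_0\ne0$. A partition of $\{0,\dots,4\}$ into three blocks gives the root $u_{I,J}$, where $I,J$ are the blocks not containing $0$. Modulo $\alpha$, it spans the space of vectors $\sum x_j\alpha_j\perp\alpha$ with $x$ constant on blocks. So the five indices play the same role, and we renumber them $1,\dots,5$. The root is anisotropic exactly when no block has $q_I=0$. In that case $x$ takes three different values, so different partitions give different elements of $\Phi'$.

Call $\{j,k\}$ a zero pair if $q_j+q_k=0$. The blocks with $q_I=0$ are the zero pairs and their complements. Since all $q_j\ne0$ and $\sum q_j=0$, two zero pairs cannot be disjoint, three cannot form a triangle, and there cannot be four. So there are at most three, and we may assume that all of them contain $1$.

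Suppose there are at most two, so that $\{1,4\}$ and $\{1,5\}$, say, are not zero pairs. The six partitions joining $1$ with $4$ give six elements of $\Phi'$ in one plane. The six joining $1$ with $5$ give six in a different plane. The planes share the root of $\{145|2|3\}$, contrary to (C3).

If there are three zero pairs, then $q=(1,-1,-1,-1,2)$ up to a scalar. The distinct roots $\alpha_2-\alpha_3$ and $2\alpha_2+\alpha_5$ have $c=1$, contrary to (C1).\qed

\subsection{The types $A_3$ and $A_4$}

\begin{lem}\label{lem:iso}
Let $U$ be three-dimensional and spanned by active roots of $\Phi$. If $\alpha_U$ is isotropic, then $\alpha\in U$.
\end{lem}
\begin{proof}
Otherwise $U\cap\alpha^\perp$ is a degenerate plane in $V'$, with a single isotropic line. Three independent points in $U$ have pairwise nonproportional differences. Two of these are anisotropic, contrary to (C1).
\end{proof}

Put $\zeta=e^{i\pi/3}$ and $Z=\{0,1,\pm i,\zeta^{\pm1}\}$.

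\begin{lem}\label{lem:A3}
Let $U$ be spanned by a subsystem $A_3=D_3$ of $\Phi$, with $\alpha\notin U$ and $\alpha_U\ne0$.
\begin{itemize}
\item[1.] In the coordinates of $D_3$, the squares of the entries of $\alpha_U$ are, up to order and a scalar, $(1,1,1)$, $(1,0,0)$, $(1,1,-1)$ or $(1,1,-3)$.
\item[2.] In the coordinates of $A_3$, the entries are, up to order and an affine change, $(1,z,0,0)$ with $z\in Z$.
\end{itemize}
\end{lem}
\begin{proof}
The vector $(1,z,0,0)$ has $D_3$-coordinates $\frac12(1+z,1-z,1-z)$. So the two claims are equivalent, and we prove the first. Let $\alpha_U=(a_1,a_2,a_3)$. By Lemma~\ref{lem:iso}, $q=\sum a_j^2\neq0$. Put $b_j=a_j^2/q$.

We claim that each $b_j$ is $-1$ or has the form $\cot^2\pi r$, $r\in\Q$. Take $j=3$, and assume $b_3\ne0,\pm1$. Put
$$a'=(a_1,a_2,0),\quad a''=(-a_2,a_1,0),\quad q'=|a'|^2,\quad p=a_3^2.$$
Lemma~\ref{lem:red} for $e_1\pm e_2$ gives $a''\in\Phi'$. Let $w(x_1,x_2,x_3)=(-x_2,x_1,-x_3)$. The same lemma for $w\alpha$ and $w^2\alpha$ gives the root
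$$u=q'a''+2(pa'-q'a_3e_3),\qquad|u|^2=q'(q'+2p)^2\neq0.$$
Hence $c(u,a'')=\bigl(\frac{1-b_3}{1+b_3}\bigr)^2$, and the claim follows from (C1).

The numbers $\cot^2\pi r$ are nonnegative, and so are their Galois conjugates. If $r$ has denominator $N$, one conjugate is $\cot^2(\pi/N)$. For $N=2,3,4,5$ this equals $0,\frac13,1,1+\frac2{\sqrt5}$, and for $N\ge6$ it is at least $3$. So the solutions of $b_1+b_2+b_3=1$ are
$$(\tfrac13,\tfrac13,\tfrac13),\ (1,0,0),\ (-1,1,1),\ (-1,-1,3),\ (-1,1+\tfrac2{\sqrt5},1-\tfrac2{\sqrt5}).$$
In the last case the roots $(a_3,0,-a_1)$ and $(a_2,-a_1,0)$ of $R'$ have $c=\frac{b_2b_3}{(1-b_2)(1-b_3)}=-\frac14$, which is impossible.
\end{proof}

\begin{lem}\label{lem:A4}
A subsystem $A_{k-1}\subset\Phi$, $k\ge5$, containing an active root is standard or queer. That is, up to order and an affine change, the entries of $\alpha$ are $(1,0,\dots,0)$ or $(1,i,0,\dots,0)$.
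\end{lem}
\begin{proof}
Let $k=5$. Suppose first that $\alpha$ lies in the span of some $A_3$, so $\alpha=(x_1,\dots,x_4,0)$ with $\sum x_j=\sum x_j^2=0$. Then $\alpha$ has three distinct nonzero entries. If all four $x_j$ are nonzero, these three and $0$ contradict Lemma~\ref{lem:A3}. Otherwise $\alpha$ is proportional to $(1,\zeta^2,\zeta^4,0,0)$, and the quadruple $(1,\zeta^2,0,0)$ contradicts it.

So Lemma~\ref{lem:A3} applies to all quadruples, and the entries take at most three values. In the pattern $(1,1,z,0,0)$ with $z\neq0,1$, both $z$ and $1-z$ lie in $Z$, so $z=\zeta^{\pm1}$. It remains to exclude $(1,z,x,0,0)$ with $z\in\{1,\zeta^{\pm1}\}$ and $x\in\{0,1\}$. Consider the root $u=(e_1-e_4)-(e_2-e_5)/z$ of $R'$. Let $g=e_3-e_4$ if $x=0$, and $g=e_1-e_3$ if $x=1$; this root is inactive. Then $4c(u,g)=1/(1+z^{-2})$ is $\frac12$ or nonreal, contrary to (C1).

For $k>5$, the case $k=5$ lets us assume that three entries vanish. The ratio of any two nonzero entries is then $\pm i$, so there are at most two.
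\end{proof}

\subsection{Proof of Proposition~\ref{prp:irr}}
Type $A$ is Lemma~\ref{lem:A4}. In types $B_k,D_k$, any change of signs of the coordinates gives further subsystems of type $A$.

\emph{Types $B_k,D_k$, $k\ge5$.} Suppose some five entries include at most two zeros. We can choose their signs so that either no value occurs three times, or they become $(x,x,x,-x,-x)$. Both contradict Lemma~\ref{lem:A4}. So at most two entries are nonzero, and $W_1$ is standard or queer. In the queer case Lemma~\ref{lem:iso} for $\Span(e_1,e_2,e_3)$ gives $\alpha=\alpha_1$.

\emph{Types $E_6,E_7,E_8$.} Some conjugate of the parabolic $D_4$ has a nonzero projection of $\alpha$. It lies in two subsystems $D_5$, whose coordinate frames on $D_4$ differ by triality. In each frame this projection must be proportional to some $e_a$ or $e_a\pm ie_b$. But such a vector has four nonzero entries in the other frame.

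\emph{Type $D_4$.} By Lemma~\ref{lem:A3}(2), the entries contain a repetition for every choice of signs. So two entries vanish or three have equal squares. If two vanish, Lemma~\ref{lem:A3}(1) gives $\alpha_1\in\C e_a$. Otherwise we may take $\alpha_1=(1,1,1,y)$. The quadruples $(1,1,-1,\pm y)$ give $(1\mp y)/2\in Z$, so $y^2=1$ or $y^2=-3$.

If $y^2=-3$, then $V_1\cap\alpha^\perp$ is degenerate. But it is spanned by the anisotropic roots $e_1-e_2$, $e_2-e_3$ and $\frac12(e_1+e_2)-\frac1{1+y}(e_3+e_4)$ of $R'$, contrary to (C1). Thus $\C\alpha_1$ is one of the twelve lines obtained from $\C e_1$ by automorphisms of $D_4$, and $W_1$ is standard.

\emph{Types $B_4,F_4,H_4$.} Each contains $D_4$. In $B_4$ the vectors $(\pm1,\pm1,\pm1,\pm1)$ are excluded by Proposition~\ref{prp:four}, so $W_1$ is standard. In $F_4$ the long and the short $D_4$ make $\alpha_1$ proportional both to a short root and to a long root, which is absurd. In $H_4$ we apply the result for $D_4$ to all $w\alpha$. It confines the orbit of $\C\alpha_1$ to twelve real lines, whereas each orbit of real lines has at least $14400/240=60$ elements.\qed

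\subsection{Proof of Proposition~\ref{prp:extra}}

\begin{lem}\label{lem:alone}
If $\alpha$ has entries $(1,z,0,0)$ in a subsystem $A_3$, with $z\in Z\setminus\{0,1\}$, then no active root of $\Phi$ is orthogonal to this subsystem.
\end{lem}
\begin{proof}
Let $B$ be the point of such a root, and $n=|B|^2\neq0$. Put $A=e_1-e_3$, $A'=(e_2-e_3)/z$ and $g=e_3-e_4$. Unless a denominator vanishes,
$$c(A-B,g)=\frac1{2(2+n)},\qquad c(A'-B,g)=\frac1{2(2+nz^2)}.$$
So $n$ and $nz^2$ are real, whence $z=\pm i$. If $n=\pm2$, one of the two values is $\frac18$. Otherwise $c(A-B,A'-B)=(n+z^{-1})^2/(n^2-4)$ is not real. Both contradict (C1).
\end{proof}

\subsubsection{}
By Proposition~\ref{prp:irr} and Lemmas~\ref{lem:A3} and~\ref{lem:alone}, $W_1$ is standard unless it is $H_3$, or is $B_3$ with $\alpha_1$ proportional to $(\pm1,\pm1,\pm1)$. In these two cases, the bound $\dim\Span(W\alpha)\ge5$ lets us choose an active root $\gamma\perp V_1$ with $\alpha\notin V_1\oplus\C\gamma$. Proposition~\ref{prp:four} then excludes $B_3$.

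The roots of $H_3$ form five orthogonal frames, and by the same proposition each frame contains an inactive root. So the plane $P=V_1\cap\alpha^\perp$ contains five roots, and $\alpha_1$ is a fivefold axis. Take a frame $g,\gamma_1,\gamma_2$ with $g\in P$. The root $y_{\gamma_1}-y_{\gamma_2}$ of $R'$ lies in $P$ and is orthogonal to $g$. So $P$ contains at least ten elements of $\Phi'$. The roots $y_{\gamma_j}-y_\gamma$ neither lie in $P$ nor are orthogonal to it. By (C3) both are isotropic, so $|y_{\gamma_1}|^2=|y_{\gamma_2}|^2$. This is false, since $\alpha_1$ is proportional to $(0,1,\frac{1+\sqrt5}2)$ in this frame, up to order and signs.

\subsubsection{}
Now let $W=W_1\times A_1$, let $B$ be the point of the last factor, and assume $n=|B|^2\ne-2$.

In types $B,D$, the vectors $e_2$, $e_2+e_3$ and $u=e_1+e_2-B$ lie in $\Phi'$. If $e_1-B\notin\C\alpha$, they span three dimensions. Then $c(u,e_2)=\frac1{2+n}$ and its half $c(u,e_2+e_3)$ both occur in (C2). This forces $n=0$, which is impossible. So $\alpha=e_1-B$ and $n=-1$.

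In type $A_{k-1}$, the roots $e_2-e_3$, $e_3-e_4$ and $u=e_1-e_4-B$ are independent in $V'$; for $k=4$ this uses $\dim\Span(W\alpha)\ge5$. They are connected, and $c(u,e_3-e_4)=\frac1{2(2+n)}$. By (C2), $n\in\{-1,1\pm\sqrt5\}$. If $n=1\pm\sqrt5$, then $\frac{k-1}k+\frac1n\ne0$, so $\alpha\notin V_1\oplus\C B$. The component of $u$ then has rank at least $k-1$, and it is $H_3$ or $H_4$. Hence $k\le5$.\qed

\subsection{Proof of Proposition~\ref{prp:planes}}
Put $a=\alpha_U$ and $q=|a|^2$. Suppose that $U$ contains $m\ge3$ roots of $\Phi$.

\subsubsection{}
We first show that $q\neq0$. Otherwise all $m$ roots are active. Their points lie on a line with direction $a$ and have distinct norms. For a point $B\in U'$, at most one of the differences with $B$ is isotropic. So the plane $(U\oplus\C B)\cap\alpha^\perp$ is spanned by elements of $\Phi'$. The planes of two different points $B$ meet in the isotropic line $\C a$, contrary to (C1).

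The rotations of $U$ now give the points
\begin{equation}\label{eq:polygon}
A_j=a/q+\cot(\pi j/m)\,e,\qquad0<j<m,
\end{equation}
where $e\in U$, $e\perp a$ and $|e|^2=1/q$. In particular, $e\in\Phi'$.

\begin{lem}\label{lem:prism}
Suppose $U$ contains points~\eqref{eq:polygon} for some $m\ge3$, and normalize $|A_1|^2=2$. Each point $B\in U'$ satisfies at least one of the following.
\begin{itemize}
\item[(a)] $m\le4$ and $|B|^2=-2$.
\item[(b)] $m=3$ and $|B|^2\in\{-1,1\pm\sqrt5\}$.
\item[(c)] Every other point $B'\in U'$ satisfies (a). If some $B-B'$ is anisotropic, then $B$ is proportional to $\alpha_{U'}$.
\end{itemize}
\end{lem}
\begin{proof}
Put $f=a/q-B$ and $P=\Span(e,f)$. Then $A_j-B=f+\cot(\pi j/m)e$ and $f\perp e$. If $|f|^2=0$, then $e$ and $A_1-B$ are anisotropic and span a degenerate plane. So we can define
$$\kappa=|e|^2/|f|^2=1/(1+q|B|^2)\ne1.$$
Either $\kappa\cot^2(\pi j/m)=-1$ and $A_j-B$ is isotropic, or this number is the squared cotangent of the angle between $A_j-B$ and $e$.

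If some $A_j-B$ is isotropic, then $\kappa<0$. So all nonzero values of $\cot^2(\pi j/m)$ coincide, and (a) holds.

Otherwise $P$ contains $N\ge m$ elements of $\Phi'$, equally spaced, and $N>m$ because $\kappa\ne1$. The case $(m,N)=(4,5)$ is impossible, since $A_2-B\perp e$. If $m=3$ and $N\le5$, then $q=\frac23$ and $\kappa/3\in\{1,1\pm\frac2{\sqrt5}\}$, which gives (b).

Finally, let $N\ge6$. The root $A_1-B'$ is outside $P$ and is not orthogonal to $e$. By (C3) it is isotropic, so $B'$ satisfies (a). If $B-B'$ is anisotropic, (C3) gives $B-B'\perp B$. Since $B-B'$ spans $U'\cap\alpha^\perp$, this proves (c).
\end{proof}

At most one root in each of the two planes is inactive. So a plane with an even number of roots contains two orthogonal active roots. By Proposition~\ref{prp:four} we may assume that the number $m$ of roots in $U$ is odd. Normalize $|A_1|^2=2$, and let $m'$ be the number of roots in $U'$.

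\subsubsection{The case of odd $m'$}
Let $B_j\in U'$ be the points~\eqref{eq:polygon}. As $B_1$ and $B_{m'-1}$ have equal norms, $B_1$ satisfies (a) or (b). So $|B_1|^2/|A_1|^2\in\{-1,-\frac12,\frac{1\pm\sqrt5}2\}$. By symmetry the inverse ratio lies in the same set. Hence the ratio is $-1$ and $m=m'=3$.

Then $|\alpha_U|^2+|\alpha_{U'}|^2=0$, so $(U\oplus U')\cap\alpha^\perp$ is degenerate. It is spanned by $e$, $B_1-B_2$ and $A-B$, for any points $A\in U$, $B\in U'$. By (C1), every such $A-B$ is isotropic. So all points in $U$ have norm $2$, and all points in $U'$ have norm $-2$. Each plane therefore has exactly two active roots, and both are standard.

\subsubsection{The case of even $m'$}
Let $B,C$ be the points of two orthogonal active roots in $U'$, with norms $1/p$ and $1/p'$. We claim that $m=3$ and $|B|^2=|C|^2=-2$.

Suppose $p+p'=0$. No two of the norms in (a) and (b) are opposite, so one point, say $B$, satisfies (c). Then $m=3$ and $|B|^2=2$, so $c(A_1-B,e)=\frac18$, which is impossible.

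So $p+p'\neq0$. Then $B-C$ is anisotropic, and $s_Bs_C$ gives a third point $D=\alpha_{U'}/(p+p')$, of norm $1/(p+p')$. Neither $B$ nor $C$ satisfies (c), so $m=3$. If $D$ satisfies (c), the claim holds. Otherwise
$$p,\ p',\ p+p'\in\Bigl\{-\tfrac12,-1,\tfrac{-1\pm\sqrt5}4\Bigr\}.$$
So either $p=p'=-\frac12$, or $\{p,p'\}=\{\frac{-1\pm\sqrt5}4\}$. In the latter case $A_1-D$ is isotropic and orthogonal to $B-C$. The anisotropic roots $A_1-B$ and $B-C$ then span a degenerate plane. This proves the claim.

Thus $\alpha_{U'}$ bisects every frame of $U'$ with two active roots. There is only one such frame, so $m'\in\{2,4\}$ and $U'$ is standard of scale $-1$.

The points $B,D,C$ have the form~\eqref{eq:polygon} with $4$ in place of $m$. Apply Lemma~\ref{lem:prism} with the planes interchanged. The point $A$ of an active root of $U$ has norm $2$ or satisfies (c). In case (c) it is proportional to $a$, so the other two roots have points of norm $6$, contrary to (c). Hence all these points have norm $2$, and $U$ is standard of scale $1$.\qed

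\section{Arbitrary sets of roots}

\subsection{Monomial systems}
A vector of $\C^N$ is \emph{monomial} if it is proportional to $e_a$ or to $e_a+i^je_b$, $a\neq b$. These are the roots of the relation II with Weyl group $B_N$. A set of roots is \emph{monomial} if there are monomial vectors $\beta^\natural$ with $\ip{\beta^\natural}{\tilde\beta^\natural}=\ip\beta{\tilde\beta}$ for all $\beta,\tilde\beta$ in the set.

\begin{THM}\label{thm:thick}
A connected component $\Delta$ of the set of roots of $R$ that contains a subsystem $A_9$ is monomial.
\end{THM}

\subsection{Proof of Theorem~\ref{thm:thick}}
We use induction on $\dim V$. Let $W$ be generated by the anisotropic roots in $\Delta$, and let $W_1$ be its factor containing $A_9$. It is a classical group on $\C^k$ with $k\ge10$.

For $\beta\in\Delta$, let $x(\beta)\in\C^k$ be the coordinates of its projection to $V_1$. In type $A$ they are defined up to a constant, which we fix by requiring at most two nonzero entries. This is possible by Proposition~\ref{prp:irr}. An isotropic root with $x\neq0$ is either \emph{standard}, and then we scale it so that $x=e_a$, or \emph{queer}, with $x$ proportional to $e_a\pm ie_b$. The number
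$$d(\beta,\tilde\beta)=\ip\beta{\tilde\beta}-x(\beta)\cdot x(\tilde\beta)$$
does not change when either root is moved by $S_k$. It vanishes if one of the roots belongs to $W_1$.

\subsubsection{}\label{sss:queer}
We claim that $d(\beta,\tilde\beta)=0$ if $\beta$ is queer. For anisotropic $\tilde\beta$ this follows from Lemma~\ref{lem:alone}. Let $\tilde\beta$ be isotropic, with $x(\tilde\beta)$ supported in $\{1,2\}$. Take conjugates of $\beta$ with $x=e_3+ie_4$ and $x=e_5+ie_6$. Both have scalar product $d(\beta,\tilde\beta)$ with $\tilde\beta$. If this is nonzero, their difference is an isotropic root of the reduction along $\tilde\beta$. Its entries $(1,i,-1,-i,0,\dots)$ in the positions $3,\dots,k$ contradict Lemma~\ref{lem:A4}.

\subsubsection{}\label{sss:ind}
Suppose some standard root $\alpha$ is not orthogonal to an isotropic root $\beta_0$ with $x(\beta_0)=0$. We may take $x(\alpha)=e_1$. Reduce along $\alpha$, and put $y=e_1-e_2$. The roots $e_a-e_b$ with $a,b\ge2$, together with $y_{\beta_0}-y$, generate a subsystem $A_{k-1}$ of $R'$. By induction its connected component $\Delta'$ is monomial. After a signed permutation of the basis, $(e_a-e_b)^\natural=e_a-e_b$ for $a,b\geq2$.

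Let $\beta\in\Delta$ satisfy $x_1(\beta)=x_2(\beta)=0$. Put $z=\ip\alpha\beta$ and $\beta'=\beta-zy$. This is a root of $R'$, and we check that it lies in $\Delta'$. This is clear if $x(\beta)\neq0$ or $z\ne0$. Otherwise follow a path in $\Delta$ from $\beta$ to the first root with $x\ne0$ or $z\neq0$. Move that root by $S_k$ to have $x_1=x_2=0$. The image of the path lies in $\Delta'$.

The entries of $\beta'^\natural$ in the positions $2,\dots,k$ agree with $x(\beta)+ze_2$ up to a constant. The constant is zero, since both vectors have at most three nonzero entries. So $\beta'^\natural=x(\beta)+ze_2+r$, with $r$ supported on the other basis vectors. Adjoin new basis vectors $e_0,e_1$ and put
$$\beta^\natural=x(\beta)+iz\,e_0+r.$$
This vector is monomial. For two such roots,
$$\ip\beta{\tilde\beta}=\ip{\beta'}{\tilde\beta'}-2z\tilde z=\ip{\beta^\natural}{\tilde\beta^\natural}.$$
Every root of $\Delta$ has the form $w\beta$ with $w\in S_k$ and $\beta$ as above. Choose such a presentation and put $(w\beta)^\natural=w\beta^\natural$. Since $d$ is invariant, all scalar products are preserved.

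\subsubsection{}
Suppose there is no pair $\alpha,\beta_0$ as in~\ref{sss:ind}. Then $\Delta$ consists of the roots of $W_1$, the queer roots, the standard roots, and the roots of those factors $W_j$ that move a standard root. Indeed, this set is closed under adjacency. By~\ref{sss:queer}, the only case to check is an isotropic $\beta_0$ with $x(\beta_0)=0$ that is not orthogonal to such a factor $W_j$. If $W_j$ moves the standard root $\alpha$, then $\ip{w\alpha}{\beta_0}$ is not constant in $w\in W_j$. So it takes a nonzero value, which we have excluded.

Let $\alpha\neq\alpha'$ be standard roots with $x=e_1$, and suppose $d=d(\alpha,\alpha')\ne0$. Let $\alpha'_3$ be the conjugate of $\alpha'$ with $x=e_3$. Reducing along $\alpha$ gives the root
$$u'=\alpha'_3/d-(e_1-e_2),\qquad|u'|^2=2.$$
Its scalar product with $e_3-e_a$ is $1/d$ for all $a\ge4$, and with $e_2-e_3$ it is $1-1/d$. By (C2), the first lies in $\{\pm1,\pm\sqrt2\}$ and the second in $\{0,\pm1,\pm\sqrt2,\pm2\}$. Hence $d=\pm1$. If $d=-1$, then $u'=e_2-e_3$ in $V'$, which gives $\alpha'=\alpha$. So $d=1$.

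If a third such root $\alpha''$ also had $d(\alpha,\alpha'')=1$, we would get $\ip{u'}{u''}=3+d(\alpha',\alpha'')\geq3$. This is impossible for roots of norm $2$. So the pairs with $d=1$ are disjoint.

As $d(\alpha,\alpha)=-1$, we can choose vectors $\delta_\alpha$, each $\pm i$ times a new basis vector, with $\ip{\delta_\alpha}{\delta_{\alpha'}}=d(\alpha,\alpha')$. Put $\alpha^\natural=e_1+\delta_\alpha$ and extend by $S_k$. Put $\beta^\natural=x(\beta)$ for the queer roots and the roots of $W_1$. Any remaining root $\gamma$ is proportional to $\alpha-s_\gamma\alpha$ for some standard $\alpha$ with $x=e_1$. We define $\gamma^\natural$ by linearity; it is proportional to the monomial vector $\delta_\alpha-\delta_{s_\gamma\alpha}$.\qed

\section{Examples}\label{sec:ex}

In this section we prove the converse part of Theorem~\ref{thm:main}. A set of reflections generates a Lagrangian equivalence relation with finitely many components exactly when it generates a finite monoid.

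\subsection{The classical and the queer series}\label{ss:mon}
The reflection in a monomial vector is defined by equations of the form $z=0$ and $z=i^jz'$ in the coordinates of $\C^N\times\C^N$. There are finitely many subspaces of this form, and they are closed under composition. So all monomial reflections together generate a finite monoid. This covers II, and also I with $\delta_b=ie_{k+b}$.

For the quotient allowed in I, put $p=\sum\varepsilon_a-\sum\delta_b$. It is isotropic and orthogonal to all roots. Any chain of reflections in $p^\perp/\C p$ lifts to $p^\perp$, so that monoid is finite too.

For II with $W=B_k$, the invariants are $f(x_1^2,\dots,x_k^2)$, where $f$ is symmetric and $f(t,-t,\dots)$ does not depend on $t$. By Sergeev~\cite{Se}, these $f$ form the Harish-Chandra image of the center of $U\mathfrak q(k)$.

\subsection{Pairwise nonorthogonal roots}

\begin{lem}\label{lem:one}
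Let $W$ be a finite reflection group and $\alpha$ an isotropic vector. Suppose that the distinct lines in $X=W\alpha$ are pairwise nonorthogonal. Suppose also that the reflections in the differences of the points of $X$, and in the inactive roots of $W$, generate a finite group $G\subset O(V')$. Then $W$ and $E_\alpha$ generate a finite monoid, and the reduction along $\alpha$ is $G$.
\end{lem}
\begin{proof}
For $\beta\in X$, the relation $T_\beta=E_\beta E_\alpha$ is an isometry from $V'$ to $\beta^\perp/\C\beta$, and $E_\beta=T_\beta T_\beta^{-1}$. Let $\gamma$ be an element of $X$ or a root of $W$, and put $\beta'=\gamma$ or $\beta'=s_\gamma\beta$ respectively. Then $L_\gamma T_\beta=T_{\beta'}g$, where $g$ is induced by $E_\alpha L_\gamma E_\beta E_\alpha$. If $\beta$ or $\gamma$ is active, then $g\in G$ by Lemma~\ref{lem:red}; otherwise $\beta\in\C\alpha$ and this is clear. So every element of the monoid outside $W$ has the form $T_\beta\, g\,T_{\beta'}^{-1}$ with $g\in G$.
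\end{proof}

\subsection{The exceptional relations}
In III the set $X$ has $2k$ lines. Put $n=1/|\gamma|^2=1\pm\sqrt5$, so that $n^2-2n-4=0$. The scalar products of $\alpha$ with the other elements of $X$ are $-1$, $-2/n$ and $-1-2/n$, and none vanishes. The points are
$$A_a=e_1-e_a,\qquad B=n\gamma,\qquad F_a=\frac{nA_a+2B}{n+2},\qquad2\le a\le k.$$
Put $u_a=A_a-B$. Then $|u_a|^2=n+2$ and $\ip{u_a}{u_b}=n+1$ for $a\neq b$. Each difference of points is proportional to $e_a-e_b$, to $u_a$, or to
$$A_a-F_b=u_a-\tfrac n{n+2}u_b.$$
The last vector is proportional to $s_{u_a}u_b$, because $2n(n+1)=(n+2)^2$. So $G$ is generated by the reflections in
$$e_2-e_3,\ \dots,\ e_{k-1}-e_k,\ u_k.$$
For $n=1-\sqrt5$ we have $c(e_{k-1}-e_k,u_k)=\cos^2(\pi/5)$. So, up to signs, these are simple roots of $H_{k-1}$. The case $n=1+\sqrt5$ is Galois conjugate to this one. Lemma~\ref{lem:one} applies, and the proof of Theorem~\ref{thm:main} is complete.

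Neither II nor III comes from a weak generalized root system in the sense of~\cite{GHS,S}. In II, the root $\alpha$ pairs with two conjugate roots in the ratio $i$, which violates integrality. In III, the nonorthogonal roots $\alpha$ and $s_{e_1-e_2}s_\gamma\alpha$ span a plane with no anisotropic root.

The invariants of III behave like the center of an enveloping algebra. Let $T=\prod_{\beta\in X}\ip\beta\cdot$, a $W$-invariant polynomial of degree $2k$.

\begin{prp}
For the relations \textup{III}, restriction to $\alpha^\perp$ gives an exact sequence
$$0\to T\,\C[V]^W\to\C[V]^R\to\C[V']^{H_{k-1}}\to0.$$
The maximal ideals of $\C[V]^R$ correspond bijectively to the classes of $R$.
\end{prp}
\begin{proof}
The kernel is clear. Given $f\in\C[V']^G$, the polynomials $f\circ T_\beta^{-1}$ on the hyperplanes $\beta^\perp$ agree on intersections and are permuted by $W$. No three of the hyperplanes meet in codimension two, since a nondegenerate plane has only two isotropic lines.

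Suppose a polynomial on $V$ has the required restrictions to $j$ of the hyperplanes. On the next one, its error vanishes on $j$ distinct hyperplanes. So the error is divisible by the product of the $j$ equations and can be corrected. Averaging the final polynomial over $W$ gives a lift of $f$.

The last claim follows by the argument of~\cite{GHS}. A maximal ideal not containing $T$ comes from $\C[V]^R_T=\C[V]^W_T$, so it corresponds to a $W$-orbit off the hyperplanes. A maximal ideal containing $T$ contains $T\,\C[V]^W$, whose square lies in $(T)$. So it corresponds to a $G$-orbit in $V'$.
\end{proof}

\subsection{The hypotheses cannot be dropped}
If $\dim V=3$, then $V'$ is a line, and Lemma~\ref{lem:one} applies to every $W$ and every isotropic $\alpha$. This case includes $D(2,1;a)$ and $G(3)$.

In dimension $4$, take an acute triangle whose angles $\theta_j$ are rational multiples of $\pi$. Let $W=A_1^3$ and $\alpha=\alpha_0+\alpha_1+\alpha_2+\alpha_3$, with $|\alpha_j|^2=\tan\theta_j$ for $j=1,2,3$. The seven points are the vertices of a similar triangle, the feet of its altitudes, and its orthocenter. The lines joining them form rational angles, so Lemma~\ref{lem:one} applies. This gives infinitely many relations with the same Weyl group. The equilateral triangle gives the isotropic roots of $F(4)$.

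Finally, in Theorem~\ref{thm:thick} it is not enough to assume that $\dim V$ is large. Let $V=U\oplus U^*$, with dual bases $u_a,u_a^*$. Take the isotropic vectors $u_a$ and $u_a^*-\omega u_b^*$, where $a\neq b$ and $\omega^3=1$. They form a connected set. Each product of their reflections is determined by a subspace of $U\times U$ with equations $z=0$ and $z=\omega z'$, so the monoid is finite as in~\ref{ss:mon}. But the scalar products of $u_1,u_2$ with $u_1^*-u_2^*$ and $u_1^*-\omega u_2^*$ have cross-ratio $\omega$. For monomial vectors all such cross-ratios lie in $\Q(i)$.

\end{document}
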